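\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumerate,hyperref}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\eval}{word}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PT}{\textsf{P}}

\title{Compressed Membership for NFA (DFA) with Compressed Labels:\\
a Short Proof via Lyndon Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the membership problem for finite automata in which the input string
and the transition labels are given by straight-line programs (SLPs).
Je\.z proved that it is in \NP, and in \PT{} for deterministic automata,
by repeatedly recompressing the grammar and rebuilding the automaton.

We give a short proof of both bounds without recompression.
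The labels are split, once, into powers of Lyndon words.
If a path is then divided into as few such powers as possible,
the division points are confined to polynomially many positions of the grammar,
and a single dynamic programme decides membership.
The only non-trivial algorithm that we use as a black box is Plandowski's equality test for SLPs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Compression and straight-line programs}

A \emph{straight-line program} (SLP) is a context-free grammar that derives a single string.
The string may be exponentially longer than the grammar, so an efficient algorithm cannot afford to expand it.
Nevertheless, many basic tasks, such as equality testing~\cite{Plandowski}
and pattern matching~\cite{Lifshits}, take polynomial time on SLPs.

\subsection{Membership problem}

In the \emph{fully compressed membership problem} we ask whether an automaton accepts a string,
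when SLPs describe both the string and the labels of the transitions.
Plandowski and Rytter~\cite{PR} showed that for NFAs over a one-letter alphabet the problem is \NP-complete,
and conjectured that it is in \NP{} in general.
Lohrey and Mathissen~\cite{LM} gave a polynomial algorithm for non-periodic labels
and an \NP{} algorithm for labels with polynomially bounded periods.

Je\.z~\cite{Jez,JezJournal} proved the conjecture, and the polynomial bound for DFAs.
To our knowledge, his technique of \emph{recompression} underlies every published proof.
It works in phases, which replace pairs and blocks of letters by fresh letters.
Pairs and blocks that straddle nonterminals or transitions must first be exposed by rewriting the instance.
One has to show that each kind of rewriting preserves acceptance, determinism and several invariants,
and that the instance stays small over all phases.

\subsection{Our results and techniques}

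We give a new proof of the whole theorem.

\begin{theorem}[Je\.z~\cite{Jez}]
\label{thm:main}
With SLP-compressed input string and labels, membership is decidable in \NP{} for NFAs and in \PT{} for DFAs.
\end{theorem}

Given a rule $X\to YZ$, one would like to split a path for $X$ at the transition
that passes from $Y$ to $Z$.
The obstacle is that a periodic label can do so at exponentially many offsets.
We first make every label a power $v^k$ of a Lyndon word.
Occurrences of $v$ cannot overlap, and no other Lyndon word inside $v^k$ can straddle two copies of $v$.
We then divide a path into the \emph{least} number of subpaths labelled by such powers.
By minimality, a subpath labelled $v^k$ starts either near the beginning of a maximal run of $v$'s,
or just after a Lyndon word that reaches into this run from outside.
This leaves polynomially many offsets.

So the proof has no phases, fresh letters, invariants or amortisation.
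The price is that the polynomial has a high degree, and that we use the equality test,
which recompression does not need.

Several ingredients are borrowed.
Handling runs by a one-letter subroutine comes from~\cite{LM,Jez}, and the subroutine from~\cite{PR}.
Examining occurrences at the split point of a rule is standard in compressed pattern matching~\cite{Lifshits},
and our table resembles reachability algorithms for hierarchical graphs~\cite{LW}.
Lemma~\ref{lem:roots} is essentially known: Lyndon factorisations are merged in~\cite{AC,DIS},
and they are bounded and computed for SLPs in~\cite{INIBT}.
Lyndon words are also a familiar tool for studying runs~\cite{Runs}.
What we believe to be new is their use for this problem, and the minimality argument of Lemma~\ref{lem:segments}.
All proofs are given in full in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Straight-line programs}

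All strings of an instance are defined by one acyclic grammar $G$ with $n$ nonterminals.
Each nonterminal $X$ has exactly one rule, $X\to YZ$ or $X\to a$.
It derives a string $\eval(X)$ of length $|X|\le 2^n$.

The \emph{positions} of a string $w$ are the numbers $0,\dots,|w|$, which lie between its letters and at its ends.
We write $w[i,j]$ for the substring between positions $i$ and $j$, and regard occurrences as intervals.
An interval $[i,j]$ \emph{touches} $y$ if $i\le y\le j$, and \emph{crosses} $y$ if $i<y<j$.
The \emph{cut} of $X\to YZ$ is the position $|Y|$ of $\eval(X)$.

Each node of the derivation tree of $X$ spans an interval of $\eval(X)$,
and we view the positions of the node, such as its cut, as positions of $\eval(X)$.
An interval of positive length has a unique \emph{lowest node} containing it.
If the length is at least $2$, this is the only node that contains the interval and whose cut the interval crosses.

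\subsection{Input}

The input consists of $G$, a nonterminal $S$, and an automaton $N$ whose transitions are labelled by nonterminals.
The string of a path is the concatenation of the strings of its labels.
Let $R(w)$ be the set of pairs of states $(p,q)$ such that some path from $p$ to $q$ has the string $w$.
We ask whether $R(\eval(S))$ contains a pair formed by the starting state and an accepting state.

$N$ is a DFA if different transitions leaving a state have labels with different first letters.
One may ask only that none of these labels is a prefix of another.
That variant reduces to ours: replace the transitions leaving each state by the compacted trie of their labels,
which is computed from longest common prefixes.

\subsection{Known results}

\begin{lemma}[Plandowski~\cite{Plandowski}]
\label{lem:equality}
Whether two SLPs derive the same string can be decided in polynomial time.
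\end{lemma}

SLPs for substrings and powers are easily built in polynomial time.
Binary search with Lemma~\ref{lem:equality} therefore gives longest common prefixes, lexicographic comparison,
and the largest power of a given string that begins or ends at a given position.
We use these operations freely.
The strings we store are substrings of some $\eval(X)$, each represented by $X$ and two binary numbers.

The next lemma is the one-letter case of the problem (cf.~\cite{PR}).
We include its short proof.

\begin{lemma}
\label{lem:unary}
Given a directed multigraph with positive integer weights, vertices $p,q$ and an integer $e\ge1$, with all numbers in binary,
deciding whether some path from $p$ to $q$ (possibly repeating edges) has weight $e$ is in \NP.
It is in \PT{} if every vertex has at most one outgoing edge.
\end{lemma}

Order the alphabet arbitrarily and the strings lexicographically.
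A \emph{Lyndon word} is a non-empty string smaller than all its non-empty proper suffixes.
Hence it is \emph{unbordered}: no such suffix is also its prefix.
In particular, two different occurrences of it share at most one position.
We need one textbook fact~\cite[Proposition~5.1.3]{Lothaire}: if $u<v$ are Lyndon words, then so is $uv$.
As $u<uv<v$, it follows by induction that $u^kv^l$ is a Lyndon word for all $k,l\ge1$.

\section{Basic notions and outline of the algorithm}
\label{sec:outline}

\subsection{Roots, blocks and marks}

\begin{lemma}
\label{lem:roots}
In polynomial time one can compute a set of Lyndon words, called \emph{roots},
and a factorisation of each $\eval(X)$ into at most $n$ powers of roots.
Moreover, every root is a letter or has the form $u^kv^l$ for roots $u,v$ and $k,l\ge1$.
\end{lemma}

We replace each transition by a chain of transitions labelled with the factors of its label.
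This preserves the language and determinism.
We also add nonterminals to $G$, so that every root is derived by one.
From now on the set of roots is fixed, $m$ is its size, $n$ refers to the enlarged grammar,
and \emph{every label is a power of a root}.

For a root $v$, a \emph{$v$-block} of a string is a maximal interval formed by one or more consecutive copies of $v$.
Since occurrences of $v$ do not overlap, distinct $v$-blocks are disjoint,
and each occurrence of a power of $v$ consists of consecutive copies in one block.

\begin{lemma}
\label{lem:crossing}
Let $u\ne v$ be roots, and let two copies of $v$ in a $v$-block $B$ meet at position $y$.
If an occurrence of $u^k$ crosses $y$, then one of its copies of $u$ crosses $y$, and this copy is not contained in $B$.
\end{lemma}

A \emph{jump} in a string leads from a position $y$ to either end of a block, or of an occurrence of a root, that touches $y$.
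The \emph{marks} of the nonterminals form the least sets of positions such that:
\begin{enumerate}[(M1)]
\item $0$ and $|X|$ are marks of $X$, and so is every position reached from the cut of $X$
by at most four jumps in $\eval(X)$;
\item if $X\to YZ$ and $i$ is a mark of $X$, then $i$ is a mark of $Y$ when $i\le|Y|$,
and $i-|Y|$ is a mark of $Z$ when $i\ge|Y|$.
\end{enumerate}
In a derivation tree, (M2) says that a mark of a node is a mark of every descendant whose interval touches it.
Let
\[
W=\{\,\eval(X)[i,j] \;:\; X\text{ is a nonterminal and } i<j \text{ are marks of } X\,\}.
\]
This set contains every $\eval(X)$, and so every root.

\subsection{Outline of the algorithm}

For each $w\in W$ the algorithm collects a set $D(w)$ of pairs of states.
For a root $v$, let $H_v$ be the weighted multigraph on the states of $N$ that has
an edge of weight $1$ for each pair in $D(v)$,
and an edge of weight $k$ for each transition labelled $v^k$ with $k\ge2$.

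\begin{algorithm}[H]
\caption{Fully compressed membership}
\label{alg:main}
\begin{algorithmic}[1]
\State compute the roots, split the labels, compute the marks and $W$
\For{$w\in W$ in order of increasing length}
  \State \label{ln:trans} $D(w)\gets$ the pairs $(p,q)$ joined by a transition labelled $w$
  \For{$w_1,w_2\in W$ with $w=w_1w_2$}
    \State \label{ln:concat} add $(p,q)$ to $D(w)$ whenever $(p,r)\in D(w_1)$ and $(r,q)\in D(w_2)$ for some $r$
  \EndFor
  \If{$w=v^e$ for a root $v$ and $e\ge2$}
    \State \label{ln:power} add $(p,q)$ to $D(w)$ whenever $H_v$ has a path of weight $e$ from $p$ to $q$
  \EndIf
\EndFor
\State accept if $(p,q)\in D(\eval(S))$ for the starting state $p$ and some accepting state $q$
\end{algorithmic}
\end{algorithm}

Only line~\ref{ln:power} is non-deterministic.
For each pair it guesses a certificate for Lemma~\ref{lem:unary}, and adds the pair if the certificate is valid.
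A run is \emph{exact} if this line never misses a pair that it could add.
Every added pair comes from a path of $N$, so in every run
\begin{equation}
\label{eq:sound}
D(w)\subseteq R(w)\qquad\text{for all } w\in W.
\end{equation}

\section{Details}
\label{sec:details}

It remains to see that an exact run finds enough pairs, and that $W$ is small and computable.

\subsection{Powers of a root}

By Lemma~\ref{lem:crossing}, a path for $v^e$ can skip a boundary between copies of $v$ only by a transition labelled with a power of $v$.
Thus $H_v$ describes all such paths.

\begin{lemma}
\label{lem:powers}
Let $v$ be a root and $v^e\in W$. In an exact run, $D(v)=R(v)$ implies $D(v^e)=R(v^e)$.
If $N$ is a DFA, then every vertex of $H_v$ has at most one outgoing edge.
\end{lemma}

\subsection{Arbitrary paths}

Consider a path for $w=\eval(X)$ that has at least two transitions.
Partition it into subpaths whose strings are powers of roots shorter than $w$.
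This is possible, since single transitions qualify.
Choose such a partition with the \emph{least} number of parts.
We call the parts \emph{segments} and identify them with intervals of $w$.
The following lemma is the core of the proof.

\begin{lemma}
\label{lem:segments}
Both ends of a segment of length at least $2$ are marks of the lowest node
of the derivation tree of $X$ that contains this segment.
\end{lemma}

Consequently the path can be split at marks, again and again, until only single segments remain.
These are covered by Lemma~\ref{lem:powers}.

\begin{lemma}
\label{lem:complete}
In an exact run, $D(\eval(X))=R(\eval(X))$ for every nonterminal $X$.
\end{lemma}

\subsection{Running time}

Few jumps leave any position, and a mark is passed down along only one branch of the grammar.

\begin{lemma}
\label{lem:time}
Each nonterminal has $O(nm^4)$ marks. The marks and the set $W$ can be computed in polynomial time.
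\end{lemma}

Theorem~\ref{thm:main} follows from~\eqref{eq:sound} and Lemmas~\ref{lem:unary}, \ref{lem:powers},
\ref{lem:complete} and~\ref{lem:time}.

\begin{thebibliography}{99}

\bibitem{AC} A.~Apostolico and M.~Crochemore.
Fast parallel Lyndon factorization with applications.
\emph{Math. Systems Theory} 28 (1995), 89--108.

\bibitem{Runs} H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda and K.~Tsuruta.
The ``runs'' theorem.
\emph{SIAM J. Comput.} 46 (2017), 1501--1514.

\bibitem{DIS} J.~W. Daykin, C.~S. Iliopoulos and W.~F. Smyth.
Parallel RAM algorithms for factorizing words.
\emph{Theoret. Comput. Sci.} 127 (1994), 53--67.

\bibitem{INIBT} T.~I, Y.~Nakashima, S.~Inenaga, H.~Bannai and M.~Takeda.
Faster Lyndon factorization algorithms for SLP and LZ78 compressed text.
\emph{Theoret. Comput. Sci.} 656 (2016), 215--224. See also arXiv:1304.7061.

\bibitem{Jez} A.~Je\.z.
Compressed membership for NFA (DFA) with compressed labels is in NP (P).
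\emph{STACS 2012}, LIPIcs 14, 136--147. arXiv:1110.2318.

\bibitem{JezJournal} A.~Je\.z.
The complexity of compressed membership problems for finite automata.
\emph{Theory Comput. Syst.} 55 (2014), 685--718.

\bibitem{LW} T.~Lengauer and E.~Wanke.
Efficient solution of connectivity problems on hierarchically defined graphs.
\emph{SIAM J. Comput.} 17 (1988), 1063--1080.

\bibitem{Lifshits} Y.~Lifshits.
Processing compressed texts: a tractability border.
\emph{CPM 2007}, LNCS 4580, 228--240. See also arXiv:cs/0604058.

\bibitem{LM} M.~Lohrey and C.~Mathissen.
Compressed membership in automata with compressed labels.
\emph{CSR 2011}, LNCS 6651, 275--288.

\bibitem{Lothaire} M.~Lothaire.
\emph{Combinatorics on Words}. Cambridge University Press, 1997.

\bibitem{Plandowski} W.~Plandowski.
Testing equivalence of morphisms on context-free languages.
\emph{ESA 1994}, LNCS 855, 460--470.

\bibitem{PR} W.~Plandowski and W.~Rytter.
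Complexity of language recognition problems for compressed words.
In \emph{Jewels are Forever}, Springer, 1999, 262--272.

\end{thebibliography}

\appendix

\section{Additional material for Section~\ref{sec:intro}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:roots} and~\ref{lem:time}, the first line of Algorithm~\ref{alg:main} takes polynomial time.
The rest performs polynomially many operations on SLPs and on sets of pairs of states,
and polynomially many calls to Lemma~\ref{lem:unary}.
If $N$ rejects $\eval(S)$, then every run rejects, by~\eqref{eq:sound}.
If $N$ accepts $\eval(S)$, then an exact run accepts, by Lemma~\ref{lem:complete}.
So the problem is in \NP.

For a DFA, Lemma~\ref{lem:powers} shows that the deterministic case of Lemma~\ref{lem:unary} applies to every call.
An exact run can then be carried out in deterministic polynomial time.
\end{proof}

\section{Additional material for Section~\ref{sec:prelim}}

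\begin{proof}[Proof of Lemma~\ref{lem:unary}]
Guess how many times each edge is used; these numbers are at most $e$.
Check that the total weight is $e$, and that the used edges form a weakly connected graph containing $p$.
Check also that adding one edge from $q$ to $p$ makes the in-degree and out-degree of every vertex equal, counting multiplicities.
By Euler's theorem, these conditions hold exactly when the guessed numbers come from a path of weight $e$ from $p$ to $q$.

If out-degrees are at most $1$, follow the unique path from $p$ until it stops or repeats a vertex.
If $q$ is not met, the answer is no. Otherwise let $\alpha$ be the weight at which $q$ is first met.
If $q$ lies on a cycle, of weight $\beta$, test whether $e\in\{\alpha,\alpha+\beta,\alpha+2\beta,\dots\}$.
If it does not, test whether $e=\alpha$.
\end{proof}

\section{Additional material for Section~\ref{sec:outline}}

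\begin{proof}[Proof of Lemma~\ref{lem:roots}]
Working bottom-up, we compute for each $X$ a list $v_1^{k_1},\dots,v_r^{k_r}$ with product $\eval(X)$,
where $v_1>\dots>v_r$ are Lyndon words.
For $X\to a$ the list is $a^1$.
For $X\to YZ$ we concatenate the lists of $Y$ and $Z$.
While there are neighbours $u^k,v^l$ with $u\le v$, we merge them:
into $u^{k+l}$ if $u=v$, and into the first power of the Lyndon word $u^kv^l$ if $u<v$.

The first merge is at the junction of the two lists, and each later one involves the result of the previous one.
So the final list of $X$ has at most one Lyndon word that is absent from the lists of $Y$ and $Z$.
Hence all final lists together use at most $n$ Lyndon words.
As the words in one list are distinct, it has at most $n$ entries, and each rule needs fewer than $2n$ merges.
The roots are all Lyndon words met in this process, including the intermediate ones.
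\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
If no copy of $u$ crosses $y$, then two copies of $u$ meet at $y$, and so do two copies of $v$.
The shorter of $u,v$ is then both a prefix and a suffix of the other.
This is impossible, as $u\neq v$ and both are unbordered.

Suppose that the copy of $u$ crossing $y$ lies in $B$.
Then $u$ begins with a non-empty suffix $\alpha$ of $v$,
and some proper suffix $\beta$ of $u$ is a non-empty prefix of $v$.
Since $u$ and $v$ are Lyndon words, $\beta\le v\le\alpha\le u<\beta$, a contradiction.
\end{proof}

\section{Additional material for Section~\ref{sec:details}}

\begin{proof}[Proof of Lemma~\ref{lem:powers}]
Take a path for $v^e$ with $e\ge2$, and call the multiples of $|v|$ \emph{boundaries}.
By Lemma~\ref{lem:crossing}, a transition that crosses a boundary is labelled by a power of $v$,
so it begins and ends at boundaries.
Split the path at every boundary that no transition crosses.
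Each part is then a path for $v$, or a single transition labelled $v^k$ with $k\ge2$.
As $D(v)=R(v)$, the parts form a path of weight $e$ in $H_v$, so line~\ref{ln:power} adds its pair of ends.
The opposite inclusion is~\eqref{eq:sound}.

In a DFA, at most one transition from a state $p$ starts with the first letter of $v$,
and at most one path from $p$ has the string $v$.
If that transition is labelled $v^k$ with $k\ge2$, then there is no such path.
By~\eqref{eq:sound}, at most one edge of $H_v$ leaves $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:segments}]
Let the segment $[a,b]$ be a power of the root $v$, and let $B=[s,t]$ be the $v$-block of $w$ containing it.
We first show:
\begin{equation}
\label{eq:left}
\text{if } a\ne s\text{, then some occurrence $U$ of a root touches $s$ and ends in } (a-|v|,\,a].
\end{equation}
If $a=s+|v|$, take $U=[s,a]$.
Otherwise two copies of $v$ in $B$ meet at $y=a-|v|$.
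Let $[c,d]$ be the segment with $c\le y<d$; note that $d\le a$.
If $c=y$, or if $[c,d]$ is a power of $v$, then $w[c,b]$ is a power of $v$.
The segments from $c$ to $b$ could then be merged into one, contrary to minimality.
So $[c,d]$ crosses $y$ and is a power of a root $u\ne v$.
By Lemma~\ref{lem:crossing}, one of its copies $U$ of $u$ crosses $y$ and is not contained in $B$.
As $U$ ends in $(y,a]$, it begins before $s$. This proves~\eqref{eq:left}.
The statement of Lemma~\ref{lem:crossing} is symmetric in left and right, so in the same way,
if $b\ne t$, some occurrence $U'$ of a root touches $t$ and begins in $[b,\,b+|v|)$.

Let $\nu$ be the lowest node containing the interval $B\cup U\cup U'$,
where $U$ is omitted if $a=s$ and $U'$ is omitted if $b=t$.
The cut of $\nu$ lies in this interval.
In the string of $\nu$, $B$ is still a block and $U,U'$ are still occurrences of roots.
We reach $a$ from the cut by at most four jumps:
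\begin{enumerate}
\item if the cut is not in $B$, jump to the end of $U$ or $U'$ that lies in $B$;
\item jump to the end $s$ of $B$, and stop if $a=s$;
\item jump to the right end of $U$;
\item jump to $a$, using the copy $[a-|v|,a]$ of $v$.
\end{enumerate}
We reach $b$ symmetrically. Thus $a$ and $b$ are marks of $\nu$, by (M1).
The lowest node containing $[a,b]$ is $\nu$ or its descendant, and it inherits both marks by (M2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
We use induction on the length of $w=\eval(X)$.
By~\eqref{eq:sound}, it is enough to show that the ends of any path for $w$ form a pair in $D(w)$.
For a single transition, line~\ref{ln:trans} ensures this.
Otherwise partition the path into segments.
Call their ends \emph{breakpoints}, and let $q_i$ be the state of the path at breakpoint $i$.
We claim:
\begin{center}
if breakpoints $i<j$ are marks of a common node, then $(q_i,q_j)\in D(w[i,j])$.
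\end{center}
Note that $w[i,j]\in W$ for such $i,j$. The case $i=0$, $j=|w|$ gives the lemma.

We prove the claim by induction on $j-i$.
Suppose that $[i,j]$ is one segment, a power of a root $v$ shorter than $w$.
Since $v$ is derived by a nonterminal, the outer induction gives $D(v)=R(v)$, and Lemma~\ref{lem:powers} applies.

Otherwise let $\mu$ be the lowest node containing $[i,j]$.
By (M2), $i$ and $j$ are marks of $\mu$, and $[i,j]$ crosses the cut $x$ of $\mu$.
Some breakpoint $k$ with $i<k<j$ is also a mark of $\mu$.
Indeed, if $x$ is a breakpoint, take $k=x$.
If not, a segment $[a,b]\subsetneq[i,j]$ crosses $x$, so $\mu$ is its lowest node.
By Lemma~\ref{lem:segments}, both $a$ and $b$ are marks of $\mu$, and one of them lies strictly between $i$ and $j$.
The claim holds for $i,k$ and for $k,j$, so line~\ref{ln:concat} puts $(q_i,q_j)$ in $D(w[i,j])$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
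For each root, at most two occurrences and one block touch a given position.
So at most $6m$ jumps leave it, and (M1) creates $O(m^4)$ marks per nonterminal.
Under (M2), a mark other than the cut passes to just one child,
while the cut yields only ends of the children, which are marks anyway.
Each mark created by (M1) therefore descends along one branch, which meets each nonterminal at most once.
This gives $O(nm^4)$ marks per nonterminal.

It remains to compute the jumps from a position $y$ of $\eval(X)$.
Compressed pattern matching~\cite{Lifshits} would do this, but equality tests suffice.
We treat the roots $z$ in order of increasing length.
It is enough to find the occurrences of $z$ touching $y$, since binary search extends an occurrence to its block.
This is immediate for a letter, so let $z=u^kv^l$ as in Lemma~\ref{lem:roots}.

Write $z=u^hz'$ with $h$ maximal. Then $u$ is not a prefix of $z'$.
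As $z$ is unbordered, $z'$ is non-empty and is not a prefix of $u$.
Hence, for every occurrence of $z$, the $u$-block containing its prefix $u^k$ ends exactly $h|u|$ letters after the start of the occurrence.
Symmetrically, the $v$-block containing its suffix $v^l$ begins at a fixed, computable distance before its end.
If the occurrence touches $y$, then one of these two blocks touches $y$, and so it has already been found.
This leaves at most two candidates for the occurrence, and we check each with Lemma~\ref{lem:equality}.

The marks are now computed from (M1) and (M2), and $W$ is listed, with duplicates removed by equality tests.
\end{proof}

\end{document}
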